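\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),font=\normalfont}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\op}{\mathrm{op}}\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathrm d}\newcommand{\rc}{\mathrm c}
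\newcommand{\rf}{\mathrm f}\newcommand{\rs}{\mathrm s}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title{Noncommutative $L^p$-integrators and\\ the rigidity of free Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a converse to the operator-norm inequality of Biane and Speicher.
In a filtration of $\mathrm{II}_1$ factors, the continuous self-adjoint $L^\infty$-integrators for trace biprocesses, in the sense of Jekel, Kemp, and Nikitopoulos, are exactly the integrals $\int V\#\dd S$ against a free Brownian motion $S$ for which $\norm{V(\cdot)}_\infty$ is square integrable.
No independence, stationarity, or martingale property is assumed.
More generally, for every $2<p\leq\infty$, we show that each $L^p$-integrator with no jumps is a free Brownian integral, and we compute its integrator norm up to a factor of four.

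The proof rests on the type decomposition of the von Neumann algebra generated by martingale transforms.
Its finite part produces free Brownian motion, and its properly infinite part obstructs all integrability beyond $L^2$.
As an application, the operator-norm estimate for free stochastic integrals fails for $q$-Brownian motion for every $q\neq0$, whichever $\mathrm C^*$-norm is placed on the integrand.

\medskip
\noindent\textbf{Keyphrases:} free probability, noncommutative stochastic analysis, integrators, martingale representation, $q$-Brownian motion
\end{abstract}

\tableofcontents

\section{Introduction}

Noncommutative probability has many Brownian motions.
There are the fermionic one, the free one, the $q$-deformations of Bo\.zejko and Speicher, and numerous mixtures and operator-valued versions of these.
At the level of $L^2$, stochastic integration treats them alike, because orthogonality of increments is all it needs.
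Nonlinear problems, however, require one to multiply stochastic integrals, and therefore to control them in stronger norms.

Here free Brownian motion has a remarkable advantage.
Biane and Speicher \cite{BS1998} proved that its stochastic integrals are bounded operators, with a bound involving only a $\mathrm C^*$-tensor norm of the integrand.
This inequality has no classical counterpart, and the operator-norm theory of free stochastic differential equations (SDEs) is built on it.
The calculi developed for $q$-Brownian motion by Donati-Martin \cite{DM2003} and Deya--Schott \cite{DS2018} proceed without such an inequality.

Recently, Jekel, Kemp, and Nikitopoulos \cite{JKN1,JKN2} developed a general theory of noncommutative stochastic integration, organized around the notion of a \emph{noncommutative $L^p$-integrator}.
They showed that a free Brownian motion $S$ is an $L^\infty$-integrator for a natural class of integrands $H$, the \emph{trace biprocesses}, by establishing that
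\begin{equation}\label{eq.JKN}
\norm{\int_0^t H[\dd S]}_\infty\leq C\left(\int_0^t\norm{H(s)}_{L^2\to L^2}^2\,\dd s\right)^{\frac12}.
\end{equation}
They also pointed out that no estimate of this kind is known for $q$-Brownian motion with $q\neq0$, which confines their results on $q$-SDEs to finite $p$; please see \cite[\S1.3]{JKN2}.
Behind this lies a more basic problem, whose classical version is solved by the Bichteler--Dellacherie theorem: \emph{Which processes are integrators?}

In this paper, we solve that problem for trace biprocesses, for every $p>2$, among processes with no jumps in a filtration of factors.
The answer is that there are no examples other than free Brownian integrals.
Free independence, which is the hypothesis of the Biane--Speicher inequality, is thus also a consequence of it.

\bigskip
\noindent\textbf{Organization of paper.}
Subsection \ref{sub.classical} recalls the classical results that serve as our model, subsection \ref{sub.setup} gives the definitions, and subsection \ref{sub.results} states our results and relates them to earlier work.
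Section \ref{sec.pred} introduces the predictable von Neumann algebra and analyzes its properly infinite and finite parts.
Section \ref{sec.rep} constructs a free Brownian motion from the finite part.
Section \ref{sec.est} proves the norm estimates and the main theorems.
Section \ref{sec.q} treats $q$-Brownian motion.

\subsection{The classical picture}\label{sub.classical}

The theorem of Bichteler \cite{B1981} and Dellacherie \cite{D1980} says that an adapted process with right-continuous, left-limited paths is a semimartingale as soon as its elementary integrals of integrands bounded by one are bounded in probability.
A second result, due to Doob (vid.\ \cite[Thm.\ 3.4.2]{KS1991}), says that a continuous local martingale with absolutely continuous bracket is a Brownian integral on an extension of the probability space.
To prove it, one divides the martingale by the square root of the density of its bracket, inserts an independent Brownian motion where that density vanishes, and applies L\'evy's characterization.

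Together, these results derive Brownian motion from a boundedness property.
In the noncommutative setting, the bracket cannot do this job, since all the $q$-Brownian motions have the same one.
We shall see that boundedness in $L^p$ with $p>2$ does distinguish them.

\subsection{Integrators and free Brownian integrals}\label{sub.setup}

Since being an integrator is a condition on compact time intervals, we fix $T\in(0,\infty)$.
Let $(\cA,(\cA_t)_{0\leq t\leq T},\tau)$ be a \textbf{filtered $\mathbf W^*$-probability space}, i.e., a von Neumann algebra with a faithful normal tracial state and an increasing family of unital von Neumann subalgebras.
A \textbf{process} will always mean a map $X\colon[0,T]\to L^2(\cA)$ with $X(t)\in L^2(\cA_t)$ for all $t$ and $X(0)=0$.
For a partition $\Pi=\{0=t_0<\dots<t_n=T\}$, write $|\Pi|$ for its mesh and $\Delta_iX:=X(t_i)-X(t_{i-1})$.

\begin{definition}[{\cite[\S1.2]{JKN2}}]\label{def.integrator}
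Let $\cT_t$ be the norm closure in $B(L^2(\cA))$ of the span of the maps $x\mapsto axb+\tau(cx)d$ with $a,b,c,d\in\cA_t$.
An \textbf{elementary trace biprocess} is a map $H=1_{\{0\}}H_0+\sum_i1_{(t_{i-1},t_i]}H_i$ with $H_0\in\cT_0$ and $H_i\in\cT_{t_{i-1}}$.
Its integral against a process $X$ is
\[
\int_0^tH[\dd X]:=\sum_iH_i[X(t_i\wedge t)-X(t_{i-1}\wedge t)].
\]
A sequence of maps $[0,T]\to\cT_T$ \textbf{converges boundedly} if it is uniformly bounded and converges pointwise in norm.
Let $\cI$ be the smallest class that contains the elementary trace biprocesses and is closed under bounded convergence.

We call $X$ an \textbf{$\boldsymbol{L^p}$-integrator} (for trace biprocesses) if the elementary integral extends to a map from $\cI$ to the processes that are right-continuous with left limits in $L^p$, and this map turns bounded convergence into uniform convergence in $L^p$.
The integrator is \textbf{continuous} if all these integrals are $L^p$-continuous.
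\end{definition}

We shall use only a weak consequence of this property, which involves ordinary biprocesses.

\begin{notation}\label{nota.E}
Write $\otimes$ for the algebraic tensor product and $(a\otimes b)\#x:=axb$.
Let $\cE$ be the unital $*$-algebra of \textbf{elementary biprocesses} on $(0,T]$,
\begin{equation}\label{eq.U}
U=\sum_i1_{(t_{i-1},t_i]}u_i,\qquad u_i\in\cA_{t_{i-1}}\otimes\cA_{t_{i-1}}^{\op},
\end{equation}
and let $U\cdot X:=\int_0^\cdot U\#\dd X$.
Let $\cE_1$ be the set of $U$ that can be written as in \eqref{eq.U} with each $u_i$ of norm at most one in the \emph{maximal} $\mathrm C^*$-tensor product $\cA_{t_{i-1}}\otimes_{\max}\cA_{t_{i-1}}^{\op}$.
Define
\begin{align*}
\norm X_{I^p}&:=\sup\{\norm{(U\cdot X)(T)}_p:U\in\cE_1\},\\
K_X(\delta)&:=\sup\{\norm{f\,(U\cdot X)(T)}_2:U\in\cE_1,\ f\in\cA\text{ a projection},\ \tau(f)\leq\delta\}.
\end{align*}
\end{notation}

Any other $\mathrm C^*$-norm has a larger unit ball, so $\norm X_{I^p}<\infty$ is the weakest condition of its kind.
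The condition $\lim_{\delta\to0}K_X(\delta)=0$ says that the integrals $(U\cdot X)(T)$, $U\in\cE_1$, are uniformly square integrable.
By H\"older's inequality,
\begin{equation}\label{eq.holder}
K_X(\delta)\leq\delta^{\frac12-\frac1p}\norm X_{I^p}\qquad(2\leq p\leq\infty).
\end{equation}

Here are our two hypotheses.

\begin{definition}\label{def.hyp}
The filtration is \textbf{factorial} if whenever $0\leq s<t\leq T$, there is a $\mathrm{II}_1$ factor $\cN$ with $\cA_s\subseteq\cN\subseteq\cA_t$.
A process $X$ has \textbf{no jumps} if
\[
j_\Pi(X):=\inf\left\{\max_i\norm{x_i}_\infty+\Big(\sum_i\norm{\Delta_iX-x_i}_2^2\Big)^{\frac12}:x_1,\dots,x_n\in\cA\right\}\xrightarrow{|\Pi|\to0}0.
\]
\end{definition}

A filtration is factorial if $\cA_t$ is a $\mathrm{II}_1$ factor for every $t>0$.
So is any filtration carrying a standard free Brownian motion, because $\cA_s$ and the increments over $[s,t]$ generate the factor $\cA_s*L(\mathbb F_\infty)$.
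Having no jumps is a form of Lindeberg's condition.
It holds for every operator-norm-continuous process, hence for every continuous $L^\infty$-integrator.
By taking conditional expectations, one sees that $j_\Pi(X)$ does not change when $\cA$ is enlarged.

Next, let $\kappa$ be a finite atomless Borel measure on $(0,T]$.
A \textbf{free Brownian motion with clock $\boldsymbol\kappa$} is a self-adjoint process $S$ such that for $s<t$, the increment $S(t)-S(s)$ is centered semicircular of variance $\kappa((s,t])$ and free from $\cA_s$.
This is a deterministic time change of a standard free Brownian motion.
Let
\[
\cQ_\kappa\subseteq L^\infty(\kappa)\,\bar\otimes\,\cA\,\bar\otimes\,\cA^{\op},\qquad\Tr(V):=\int(\tau\otimes\tau)(V(t))\,\kappa(\dd t),
\]
be the von Neumann algebra generated by $\cE$, with its natural trace.
We view elements of $L^1(\cQ_\kappa)$ as strongly measurable functions of $t$, defined $\kappa$-almost everywhere.
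The It\^o isometry $\norm{(U\cdot S)(T)}_2^2=\Tr(U^*U)$ defines $V\cdot S=\int_0^\cdot V\#\dd S$ for all $V\in L^2(\cQ_\kappa)$.

\begin{definition}
An \textbf{extension} is a filtered $\mathrm W^*$-probability space $(\tilde\cA,(\tilde\cA_t),\tilde\tau)$ with $\cA\subseteq\tilde\cA$, $\cA_t\subseteq\tilde\cA_t$, and $\tilde\tau|_\cA=\tau$.
A process $X$ is a \textbf{free Brownian integral} if $X=V\cdot S$ for some $S$ and $V$ as above in some extension.
The \textbf{square function} of $V$ is
\[
g_V(r):=\left(\int\mu_r(V(t))^2\,\kappa(\dd t)\right)^{\frac12}\qquad(0<r<1),
\]
where $\mu_r(y)$ is the generalized singular value \cite{FK1986}, i.e., the infimum of the $\lambda\geq0$ for which $1_{(\lambda,\infty)}(|y|)$ has trace at most $r$.
\end{definition}

Note that $\norm{g_V}_2=\norm{X(T)}_2$ and $\norm{g_V}_\infty^2=\int\norm{V(t)}_\infty^2\,\kappa(\dd t)$.

\subsection{Main results}\label{sub.results}

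We state our results for self-adjoint processes.
Since $\norm{X^*}_{I^p}=\norm X_{I^p}$, a general process may be treated through its real and imaginary parts.

\begin{theorem}[Classification of integrators with no jumps]\label{thm.main}
Suppose the filtration is factorial and $2<p\leq\infty$.
For a self-adjoint process $X$ with no jumps, the following are equivalent:
\begin{enumerate}
\item $X$ is an $L^p$-integrator;
\item $\norm X_{I^p}<\infty$;
\item $X$ is a free Brownian integral $V\cdot S$ with $g_V\in L^p(0,1)$.
\end{enumerate}
In this case, $X$ is a continuous $L^p$-integrator, and $V$ and $S$ may be chosen so that
\begin{equation}\label{eq.twosided}
\norm{g_V}_p\leq\norm X_{I^p}\leq4\norm{g_V}_p.
\end{equation}
In particular, a self-adjoint process is a continuous $L^\infty$-integrator if and only if it is a free Brownian integral $V\cdot S$ with $\int\norm{V(t)}_\infty^2\,\kappa(\dd t)<\infty$.
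\end{theorem}

The range of exponents is optimal, since every $L^2$-continuous martingale is an $L^2$-integrator \cite[\S2.2]{JKN2}.
Theorem \ref{thm.main} comes from a decomposition valid for all square-integrable martingales.
Orthogonality of martingales refers to their terminal values.

\begin{theorem}[The free part of a martingale]\label{thm.decomp}
Suppose the filtration is factorial.
Every self-adjoint $L^2$-martingale $X$ has a canonical decomposition $X=X^\rf+X^\rs+X^\dd$ into mutually orthogonal self-adjoint martingales with the following properties.
\begin{enumerate}
\item $X^\rf$ is a free Brownian integral, $X^\rs$ has no jumps, and $X^\dd$ is orthogonal to every martingale with no jumps.
\item We have
\[
\lim_{\delta\to0}K_X(\delta)\geq\norm{X^\rs(T)}_2,
\]
with equality if $X$ has no jumps.
Moreover, $X$ is a free Brownian integral if and only if it has no jumps and $\lim_{\delta\to0}K_X(\delta)=0$.
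\item If $p>2$, then every self-adjoint $L^p$-integrator $X$, with or without jumps, is a martingale such that $X^\rs=0$ and $X^\rf$ is a continuous $L^p$-integrator.
\end{enumerate}
\end{theorem}

Factoriality cannot simply be deleted.
Classical Brownian motion $b$ satisfies Theorem \ref{thm.main}(ii) for finite $p$, by the Burkholder--Davis--Gundy inequality.
It is not a free Brownian integral: for $0<s<t$, the functional $u\mapsto\tau((u\#(b(t)-b(s)))(b(t)-b(s)))$ is carried by the diagonal, so it is not normal on $\cA_s\,\bar\otimes\,\cA_s$.
Nevertheless, we obtain a characterization in every filtration by freely adjoining a fixed algebra.

\begin{corollary}\label{cor.general}
Let the filtration be arbitrary, $2<p\leq\infty$, and $X$ be self-adjoint with no jumps.
Then $X$ is a free Brownian integral with $g_V\in L^p(0,1)$ if and only if it is an $L^p$-integrator for the filtration $(\cA_t*L(\mathbb F_2))_{0\leq t\leq T}$ of $\cA*L(\mathbb F_2)$.
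\end{corollary}

Finally, we return to $q$-Brownian motion.

\begin{theorem}[The case of $q$-Brownian motion]\label{thm.q}
Suppose $-1\leq q<1$ and $q\neq0$.
Let $X$ be a $q$-Brownian motion with its natural filtration.
\begin{enumerate}
\item If $Y$ is a nonzero self-adjoint process in this filtration with no jumps, then $\norm Y_{I^p}=\infty$ for all $p>2$.
In particular, \eqref{eq.JKN} fails for $X$.
It fails even for elementary biprocesses, with any $L^p$ norm, $p>2$, on the left and any $\mathrm C^*$-tensor norm on the right.
\item There is a norm-continuous map $F\colon[0,T]\to\cT_T$ with $F(t)\in\cT_t$ for all $t$ such that the $L^2$-valued integral $\int_0^tF[\dd X]$ lies in $L^p$ for no $p>2$ and no $t>0$.
Thus, the SDE $\dd Y=F(t)[\dd X]$, $Y(0)=0$, has no bounded solution on any nontrivial interval.
\end{enumerate}
\end{theorem}

Let us comment on the scope of these results and on their antecedents.
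First, the $\mathrm C^*$-norm on the integrands is essential.
We make no claim about larger norms, such as the projective tensor norm or the $L^\infty\to L^p$ norm under which $q$-Brownian motion is shown to be an integrator in \cite[\S2.2]{JKN2}.
We also do not classify the purely discontinuous parts $X^\dd$ of integrators.

Second, the implication (iii)$\Rightarrow$(ii) of Theorem \ref{thm.main} is the Biane--Speicher inequality when $p=\infty$ and follows from it by interpolation otherwise.
The passage to trace biprocesses for $X=S$ is due to \cite[\S2.3]{JKN2}.
What is new is the converse, together with the lower bound in \eqref{eq.twosided}.

Third, our representation argument follows Doob's, and the study of martingales through subspaces stable under integration goes back to Kunita and Watanabe \cite{KW1967}.
The free version of L\'evy's characterization is due to Biane, Capitaine, and Guionnet \cite{BCG2003}.
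Dabrowski \cite{Dab2010} used an operator-valued form of it to realize certain Markov dilations as weak solutions of free SDEs.
In those works, the form of the covariance is given, whereas here it must be derived.
Since we need the characterization with only second moments, we include a proof.

Fourth, Borst, Caspers, Klisse, and Wasilewski \cite[Thm.\ 3.3]{BCKW2023}, building on Nou \cite{Nou2004}, showed that the left-right action on a $q$-Gaussian increment is not continuous for the minimal tensor norm.
That obstruction does not reach \eqref{eq.JKN}, because the action is contractive for the norm appearing there.
Our proof of Theorem \ref{thm.q} combines Theorem \ref{thm.decomp} with an averaging device from \cite{BKS1997}.

\section{The predictable von Neumann algebra}\label{sec.pred}

Throughout this section, the filtration is factorial.
We use without further comment the comparison theory of projections and the center-valued trace; please see \cite[Chs.\ 6 and 8]{KR1986}.
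We also use that $\norm\cdot_p$ is lower semicontinuous on $L^2$ for $2\leq p\leq\infty$.

\subsection{Martingale transforms as a representation}

Let $\cH$ be the Hilbert space of $L^2$-martingales starting at zero, with $\langle X,Y\rangle:=\tau(Y(T)^*X(T))$.
For $U\in\cE$, define $\pi(U)X:=U\cdot X$.
A partition identifies $\cH$ with
\[
\bigoplus_i\big(L^2(\cA_{t_i})\ominus L^2(\cA_{t_{i-1}})\big).
\]
The $i^{\text{th}}$ summand is an $\cA_{t_{i-1}}$-bimodule, on which the biprocess \eqref{eq.U} acts by $u_i\#$.
Consequently, $\pi$ is a unital $*$-representation of $\cE$, and $\norm{\pi(U)}\leq1$ for $U\in\cE_1$.

The map $JX:=X^*$ is an antiunitary involution of $\cH$.
It satisfies $J\pi(U)J=\pi(\sigma(U))$, where $\sigma$ is the conjugate-linear $*$-automorphism of $\cE$ given pointwise by $\sigma(a\otimes b)=b^*\otimes a^*$.

\begin{lemma}\label{lem.Hc}
A process with no jumps is $L^2$-continuous.
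The martingales with no jumps form a closed subspace $\cH^\rc\subseteq\cH$ that is invariant under $J$ and $\pi(\cE)$.
These statements do not require factoriality.
\end{lemma}

\begin{proof}
The first claim holds because $\norm{\Delta_iX}_2\leq j_\Pi(X)$.
Each $j_\Pi$ is a $J$-invariant seminorm on $\cH$ dominated by the norm of $\cH$, so $\cH^\rc$ is a closed $J$-invariant subspace.
Now, let $U=1_{(s,t]}a\otimes b$ with $a,b\in\cA_s$.
For all but at most two $i$, the increment $\Delta_i(U\cdot X)$ is $0$ or $a(\Delta_iX)b$.
The exceptional increments have $L^2$ norm at most $\norm a_\infty\norm b_\infty\norm{\Delta_iX}_2$.
Thus, $j_\Pi(U\cdot X)\leq3\norm a_\infty\norm b_\infty j_\Pi(X)$.
\end{proof}

\begin{definition}\label{def.P}
The \textbf{predictable von Neumann algebra} is $\cP:=(\pi(\cE)|_{\cH^\rc})''$.
Let $z$ be the central projection of $\cP$ for which $\cP z$ is finite and $\cP(1-z)$ is properly infinite or zero.
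For $X\in\cH$, let $X^\rc$ be its orthogonal projection onto $\cH^\rc$, and set
\[
X^\rf:=zX^\rc,\qquad X^\rs:=(1-z)X^\rc,\qquad X^\dd:=X-X^\rc.
\]
\end{definition}

These operations commute with $\pi(\cE)$.
They also commute with $J$, because $J\cP J=\cP$ implies $JzJ=z$.
Hence, the three parts of a self-adjoint martingale are self-adjoint.
Observe also that the stopping operators $\pi(1_{(0,t]})|_{\cH^\rc}$ are central projections of $\cP$ that depend strongly continuously on $t$.

\begin{lemma}\label{lem.density}
The set $\pi(\cE_1)|_{\cH^\rc}$ is strongly dense in the unit ball of $\cP$.
\end{lemma}

\begin{proof}
By Kaplansky's density theorem, it is enough to approximate an operator $\pi(U)|_{\cH^\rc}$ of norm less than one.
Write $U$ as in \eqref{eq.U}.
The biprocesses based on the same partition form a dense $*$-subalgebra of
\[
C:=\bigoplus_i\cA_{t_{i-1}}\otimes_{\max}\cA_{t_{i-1}}^{\op},
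\]
and their representation on $\cH^\rc$ extends to $C$.
A $*$-homomorphism of $\mathrm C^*$-algebras maps the open unit ball onto the open unit ball of its image.
We may therefore lift $\pi(U)|_{\cH^\rc}$ to the open unit ball of $C$ and approximate the lift in norm by elements of $\cE_1$.
\end{proof}

The same idea shows that an integrator cannot have a drift.

\begin{lemma}\label{lem.mart}
If $p>2$, $X$ is right-continuous in $L^2$, and $\norm X_{I^p}<\infty$, then $X$ is a martingale.
\end{lemma}

\begin{proof}
Let $s<s'<t$, and choose a $\mathrm{II}_1$ factor with $\cA_s\subseteq\cN\subseteq\cA_{s'}$.
Put $y:=E_\cN[X(t)-X(s')]$, where $E_\cN$ is the trace-preserving conditional expectation.
If $u\in\cN\otimes\cN^{\op}$ has norm at most one in $\cN\otimes_{\max}\cN^{\op}$, then $1_{(s',t]}u\in\cE_1$, so
\[
\norm{u\#y}_p=\norm{E_\cN[u\#(X(t)-X(s'))]}_p\leq\norm X_{I^p}.
\]
Since $\cN$ is a factor, $\cN\otimes\cN^{\op}$ acts irreducibly on $L^2(\cN)$.
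As in Lemma \ref{lem.density}, these operators $u\#$ are strongly dense in the unit ball of $B(L^2(\cN))$.
Therefore, the whole ball of radius $\norm y_2$ in $L^2(\cN)$ is bounded in $L^p$.
As $\cN$ has nonzero projections of arbitrarily small trace, $y=0$.
Thus, $E_{\cA_s}[X(t)-X(s')]=0$.
Let $s'\searrow s$.
\end{proof}

\subsection{The properly infinite part}

Given $\varepsilon\in(0,T)$ and $n\in\mathbb N$, factoriality provides mutually equivalent projections
\begin{equation}\label{eq.f}
f_1,\dots,f_n\in\cA_\varepsilon\quad\text{with}\quad f_1+\dots+f_n=1.
\end{equation}
Write $\hat f_k:=1_{(\varepsilon,T]}f_k\otimes1\in\cE$.
For $Y\in\cH$, the vectors $f_kY(\varepsilon)$ and $f_k(Y(T)-Y(\varepsilon))$ are orthogonal.
Applying this to $Y=U\cdot X$ and projecting onto $\cH^\rc$ gives
\begin{equation}\label{eq.corner}
\big\|\pi(\hat f_k)\pi(U)X^\rc\big\|\leq\norm{f_k\,(U\cdot X)(T)}_2\qquad(X\in\cH,\ U\in\cE).
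\end{equation}

\begin{proposition}\label{prop.infinite}
If $X\in\cH$ and $\delta>0$, then $K_X(\delta)\geq\norm{X^\rs(T)}_2$.
\end{proposition}

\begin{proof}
Take $n\geq1/\delta$, and consider the central projection $c:=(1-z)\pi(1_{(\varepsilon,T]})$ of $\cP$.
It is the sum of the $n$ equivalent projections $c\,\pi(\hat f_k)$.
If $c'\leq c$ is central and $c'\pi(\hat f_1)$ is finite, then $c'$ is a finite sum of finite projections, so $c'=0$.
Hence, $c\,\pi(\hat f_1)$ is properly infinite or zero.
By the halving lemma, it dominates $n$ orthogonal copies of itself.
There is therefore a partial isometry $W\in\cP$ with $W^*W=c$ and $WW^*\leq\pi(\hat f_1)$.
Then
\[
\big\|\pi(\hat f_1)WX^\rc\big\|=\norm{cX^\rc}=\norm{X^\rs(T)-X^\rs(\varepsilon)}_2.
\]
By Lemma \ref{lem.density} and \eqref{eq.corner}, the left-hand side is at most $K_X(\delta)$.
Let $\varepsilon\searrow0$.
\end{proof}

In words, the whole $L^2$ mass of $X^\rs$ can be moved into an arbitrarily small corner.

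\subsection{The finite part}

It is classical that two commuting $\mathrm{II}_1$ factors in a finite von Neumann algebra generate their tensor product.
We need a time-dependent version of this fact.

\begin{lemma}\label{lem.ctr}
Let $\rho$ be a unital $*$-homomorphism from $\cE$ onto a weakly dense subalgebra of a finite von Neumann algebra with center-valued trace $Z$.
If $t\mapsto\rho(1_{(0,t]})$ is strongly continuous on $[0,T]$, then
\[
Z\big(\rho(1_{(s,t]}a\otimes b)\big)=\tau(a)\tau(b)\,\rho(1_{(s,t]})\qquad(s<t,\ a,b\in\cA_s).
\]
\end{lemma}

\begin{proof}
Let $s<s'<t$, and choose a $\mathrm{II}_1$ factor with $\cA_s\subseteq\cN\subseteq\cA_{s'}$.
The bilinear map $\beta(a,b):=Z(\rho(1_{(s',t]}a\otimes b))$ on $\cN\times\cN$ is bounded.
It is invariant under unitary conjugation in each variable separately, because $Z$ is tracial.
By Dixmier's averaging theorem, $\beta(a,b)=\tau(a)\tau(b)\beta(1,1)$.
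Also, $\beta(1,1)=\rho(1_{(s',t]})$, since this projection is central.
Let $s'\searrow s$, and use the normality of $Z$.
\end{proof}

In particular, for any clock $\kappa$, the center-valued trace of $\cQ_\kappa$ is $V\mapsto(\tau\otimes\tau)(V(\cdot))$.
Indeed, both maps are normal, and they agree on $\cE$.
If $\kappa\neq0$, then $\cQ_\kappa$ is of type $\mathrm{II}_1$, because each nonzero summand $1_{(\varepsilon,T]}\cQ_\kappa$ contains a unital copy of a $\mathrm{II}_1$ factor.

\begin{proposition}\label{prop.finite}
Let $X\in z\cH^\rc$, and define a clock by $\kappa((s,t]):=\norm{X(t)-X(s)}_2^2$.
Let $\cP_X$ be the restriction of $\cP$ to $\overline{\cP X}$.
Then $\pi$ induces an isomorphism $\pi_X\colon\cQ_\kappa\to\cP_X$.
Consequently, there is a unique positive $h\in L^1(\cQ_\kappa)$, called the \textbf{density} of $X$, such that
\begin{equation}\label{eq.density}
\langle\pi_X(W)X,X\rangle=\Tr(hW)\qquad(W\in\cQ_\kappa).
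\end{equation}
\end{proposition}

\begin{proof}
The measure $\kappa$ is atomless by Lemma \ref{lem.Hc}.
The algebra $\cP_X$ is isomorphic to a central summand of $\cP z$, so it is finite.
Let $Z$ be its center-valued trace.
The functional $\phi:=\langle Z(\cdot)X,X\rangle$ is a normal trace on $\cP_X$.
It is faithful, because the cyclic vector $X$ separates the center.
By Lemma \ref{lem.ctr},
\[
\phi\big(\pi(1_{(s,t]}a\otimes b)\big)=\tau(a)\tau(b)\,\kappa((s,t])=\Tr(1_{(s,t]}a\otimes b).
\]
Thus, $(\cP_X,\phi)$ and $(\cQ_\kappa,\Tr)$ are both generated by $\cE$, and their faithful normal traces agree on $\cE$.
Uniqueness of the GNS representation gives $\pi_X$.
The left-hand side of \eqref{eq.density} is then a positive normal functional on $\cQ_\kappa$, and $h$ is its Radon--Nikodym derivative.
\end{proof}

\section{Construction of the free Brownian motion}\label{sec.rep}

\subsection{Free extensions}

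We first record what happens to a martingale increment when another algebra is freely adjoined.
A \textbf{reduced word} is a product of centered elements taken alternately from the two sides of a free product.

\begin{lemma}\label{lem.free}
Let $\cB_i\subseteq\cM_i$ $(i=1,2)$ be inclusions of $\mathrm W^*$-probability spaces.
Put $\cB:=\cB_1*\cB_2\subseteq\cM_1*\cM_2$, and let $E$ be the conditional expectation onto $\cM_1$.
Then $E(\cB)=\cB_1$.
If $x\in L^2(\cM_1)\ominus L^2(\cB_1)$, $y\in L^2(\cM_2)\ominus L^2(\cB_2)$, and $a,b\in\cB$, then
\[
\tau(ax)=0,\qquad\tau(axbx^*)=\tau(E(a)\,x\,E(b)\,x^*),\qquad\tau(axby)=0.
\]
\end{lemma}

\begin{proof}
By density and separate normality, we may assume that $x,y$ are bounded and that $a,b$ lie in the algebraic free product.
That algebra is spanned by $\cB_1$ and the elements $cwc'$, where $c,c'\in\cB_1$ and $w$ is a reduced word beginning and ending in $\cB_2$.
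The expectation $E$ vanishes on elements of the second kind.
This proves that $E(\cB)=\cB_1$, the first identity, and the second identity when $a$ or $b$ is in $\cB_1$.
If $a=c_0wc_1$ and $b=c_2w'c_3$ are both of the second kind, then
\[
\tau(axbx^*)=\tau\big(w\,(c_1xc_2)\,w'\,(c_3x^*c_0)\big)=0,
\]
because the two terms in parentheses are centered elements of $\cM_1$.

For the third identity, it suffices to take $b=cwd$ and $a=d'w'c'$, with $c,c'\in\cB_1$ and $d,d'\in\cB_2$.
Here $w$ is empty or a reduced word beginning in $\cB_2$ and ending in $\cB_1$, and $w'$ is empty or a reduced word beginning in $\cB_1$ and ending in $\cB_2$.
Then $\tau(axby)=\tau(w'(c'xc)w(dyd'))$ is the trace of a reduced word, so it vanishes.
\end{proof}

\subsection{L\'evy's characterization with second moments only}

The next result is a version of the characterization in \cite{BCG2003}.
We prove it by Lindeberg's replacement method.
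The filtration need not be factorial.

\begin{proposition}\label{prop.levy}
Let $S$ be a self-adjoint $L^2$-martingale with no jumps and $\kappa$ be a clock.
If
\begin{equation}\label{eq.freecov}
\tau\big(a\,(S(t)-S(s))\,b\,(S(t)-S(s))\big)=\tau(a)\tau(b)\,\kappa((s,t])\qquad(s<t,\ a,b\in\cA_s),
\end{equation}
then $S$ is a free Brownian motion with clock $\kappa$.
\end{proposition}

\begin{proof}
Fix $s<t$, elements $a_1,\dots,a_m\in\cA_s$, and $\zeta_1,\dots,\zeta_m\in\mathbb C\setminus\mathbb R$.
Freely adjoin to $\cA$ a free Brownian motion $B$ with clock $\kappa$.
For self-adjoint $w\in L^2$, put
\[
\Phi(w):=\tau\big(a_1(\zeta_1-w)^{-1}\cdots a_m(\zeta_m-w)^{-1}\big).
\]
We shall prove that $\Phi(S(t)-S(s))=\Phi(B(t)-B(s))$.

\textbf{Step 1:} \emph{A Taylor estimate.}
Expanding with the resolvent identity gives
\[
\Phi(w+d)=\Phi(w)+L_w(d)+Q_w(d)+R_w(d).
\]
Here $L_w(d)$ is a finite sum of terms $\tau(\alpha d)$, and $Q_w(d)$ is a finite sum of terms $\tau(\alpha d\beta d)$, where $\alpha$ and $\beta$ are products of the $a_j$ and resolvents of $w$.
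All resolvents at $\zeta_j$ have norm at most $|\operatorname{Im}\zeta_j|^{-1}$.
Hence, for self-adjoint $w,y\in L^2$ and self-adjoint bounded $x$, the resolvent identity and H\"older's inequality give
\begin{align*}
|R_w(x)|&\leq C\norm x_\infty\norm x_2^2,\\
|\Phi(w+x+y)-\Phi(w+x)-L_{w+x}(y)|&\leq C\norm y_2^2,\\
|L_{w+x}(y)-L_w(y)|&\leq C\norm x_2\norm y_2,\\
|Q_w(x)-Q_w(x+y)|&\leq C\norm y_2(\norm x_2+\norm y_2),
\end{align*}
with $C$ independent of $w,x,y$.
The four expressions inside the absolute values sum to $R_w(x+y)$.
Therefore,
\begin{equation}\label{eq.rem}
|R_w(x+y)|\leq2C\big(\norm x_\infty\norm x_2^2+\norm y_2(\norm x_2+\norm y_2)\big).
\end{equation}

\textbf{Step 2:} \emph{Replace the increments one at a time.}
For $s=t_0<\dots<t_n=t$, let $w_i:=S(t_{i-1})-S(s)+B(t)-B(t_i)$.
Then
\[
\Phi(S(t)-S(s))-\Phi(B(t)-B(s))=\sum_i\big(\Phi(w_i+\Delta_iS)-\Phi(w_i+\Delta_iB)\big).
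\]
The $a_j$ and the resolvents of $w_i$ lie in $\cA_{t_{i-1}}*\mathrm W^*(B(t)-B(t_i))$.
For $\alpha,\beta$ in this algebra and $d=\Delta_iS$, Lemma \ref{lem.free} and \eqref{eq.freecov} give
\[
\tau(\alpha d)=0,\qquad\tau(\alpha d\beta d)=\tau(\alpha)\tau(\beta)\,\kappa((t_{i-1},t_i]).
\]
The same identities hold for $d=\Delta_iB$, which is free from this algebra.
Thus, the linear and quadratic terms cancel, and the sum equals $\sum_i(R_{w_i}(\Delta_iS)-R_{w_i}(\Delta_iB))$.

\textbf{Step 3:} \emph{Pass to the limit.}
Let $0<\eta<1$.
Since $S$ has no jumps, for every sufficiently fine partition we can write $\Delta_iS=x_i+y_i$ with $\max_i\norm{x_i}_\infty\leq\eta$ and $\sum_i\norm{y_i}_2^2\leq\eta^2$.
Taking real parts makes $x_i$ and $y_i$ self-adjoint.
Since $(\sum_i\norm{x_i}_2^2)^{1/2}\leq\kappa((s,t])^{1/2}+1$, inequality \eqref{eq.rem} and the Cauchy--Schwarz inequality give $\sum_i|R_{w_i}(\Delta_iS)|=O(\eta)$.
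The same holds for the norm-continuous process $B$.
Hence, $\Phi(S(t)-S(s))=\Phi(B(t)-B(s))$.

The case $m=1$, $a_1=1$ shows that $S(t)-S(s)$ is semicircular of variance $\kappa((s,t])$, and in particular bounded.
Expanding the resolvents at infinity now shows that it has the same joint moments with $\cA_s$ as $B(t)-B(s)$.
It is therefore free from $\cA_s$.
\end{proof}

\subsection{The representation theorem}

\begin{theorem}\label{thm.rep}
Suppose the filtration is factorial.
Let $X\in z\cH^\rc$ be self-adjoint, with clock $\kappa$ and density $h$ as in Proposition \ref{prop.finite}.
In an extension, there is a free Brownian motion $S$ with clock $\kappa$ such that $X=h^{1/2}\cdot S$.
\end{theorem}

\begin{proof}
Let $B$ be a free Brownian motion with clock $\kappa$ and natural filtration $(\cB_t)$.
Put $\tilde\cA:=\cA*\cB_T$ and $\tilde\cA_t:=\cA_t*\cB_t$, and use tildes for objects associated with this extension.
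Note that $\cQ_\kappa\subseteq\tilde\cQ_\kappa$.

By Lemma \ref{lem.free}, $X$ and $B$ are martingales in the extension, so they belong to $\tilde\cH^\rc$.
We claim that
\begin{equation}\label{eq.three}
\langle U\cdot X,X\rangle=\Tr(hU),\qquad\langle U\cdot B,B\rangle=\Tr(U),\qquad\langle U\cdot X,B\rangle=0\qquad(U\in\tilde\cE).
\end{equation}
Indeed, let $U=1_{(s,t]}a\otimes b$ with $a,b\in\tilde\cA_s$, and put $U_0:=1_{(s,t]}E_\cA(a)\otimes E_\cA(b)$.
Lemma \ref{lem.free} says that $U_0\in\cE$ and $\langle U\cdot X,X\rangle=\langle U_0\cdot X,X\rangle=\Tr(hU_0)$.
This equals $\Tr(hU)$, because $h(t)\in L^1(\cA\,\bar\otimes\,\cA^{\op})$.
The second identity holds because $B$ remains a free Brownian motion, and the third is the last identity of Lemma \ref{lem.free}.

Let $e\in\cQ_\kappa$ be the support projection of $h$.
By \eqref{eq.three}, the rule
\[
\Psi(Uh^{1/2},U'):=U\cdot X+U'\cdot B\qquad(U,U'\in\tilde\cE)
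\]
is well defined and isometric.
By Lemma \ref{lem.Hc}, it extends to an isometry
\[
\Psi\colon L^2(\tilde\cQ_\kappa)e\oplus L^2(\tilde\cQ_\kappa)\to\tilde\cH^\rc
\]
satisfying $\Psi(U\xi,U\xi')=U\cdot\Psi(\xi,\xi')$ for $U\in\tilde\cE$.
Define
\[
S:=\Psi(e,1-e).
\]

We check that $S$ is self-adjoint.
Since $\Tr(\sigma(U))=\overline{\Tr(U)}$, the map $\sigma$ extends to a conjugate-linear $*$-automorphism of $\tilde\cQ_\kappa$ and to its $L^p$ spaces.
As $JX=X$,
\[
\Tr(h\,\sigma(U))=\langle J(U\cdot X),JX\rangle=\overline{\Tr(hU)}=\Tr(\sigma(h)\sigma(U)).
\]
Thus, $\sigma$ fixes $h$, and hence also $h^{1/2}$ and $e$.
It follows from the definition of $\Psi$ that $J\Psi(\xi,\xi')=\Psi(\sigma(\xi),\sigma(\xi'))$.
Therefore, $JS=S$.

Next, for $U\in\tilde\cE$,
\[
\langle U\cdot S,S\rangle=\Tr(Ue)+\Tr(U(1-e))=\Tr(U),
\]
which is \eqref{eq.freecov}.
By Proposition \ref{prop.levy}, $S$ is a free Brownian motion with clock $\kappa$.
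Finally, $V\cdot S=\Psi(Ve,V(1-e))$ for $V\in\tilde\cE$, and hence for all $V\in L^2(\tilde\cQ_\kappa)$.
Taking $V=h^{1/2}$ gives $h^{1/2}\cdot S=\Psi(h^{1/2},0)=X$.
\end{proof}

\begin{remark}
If $h$ has full support, then $S=\Psi(1,0)$ lies in the closure of $\cE\cdot X$.
In this case, no extension is needed.
\end{remark}

\section{Norm estimates and proofs of the main results}\label{sec.est}

\subsection{The upper bound}

Let $S$ be a free Brownian motion with clock $\kappa$ in any filtered $\mathrm W^*$-probability space.
After a deterministic time change, the inequality of Biane and Speicher \cite[Thm.\ 3.2.1]{BS1998} states that
\begin{equation}\label{eq.BS}
\norm{(V\cdot S)(T)}_\infty\leq2\sqrt2\left(\int\norm{V(t)}_{\cA\bar\otimes\cA^{\op}}^2\,\kappa(\dd t)\right)^{\frac12}
\end{equation}
for $V\in\cE$.
It extends to all $V\in L^2(\cQ_\kappa)$.
Indeed, suppose $w:=\norm{V(\cdot)}_\infty\in L^2(\kappa)$, and write $V=wV'$ with $V'$ in the unit ball of $\cQ_\kappa$.
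By Kaplansky's theorem, $V'$ is the strong limit of a sequence $U_n\in\cE$ in that unit ball.
If $w_n$ are step functions converging to $w$ in $L^2(\kappa)$, then $w_nU_n\to V$ in $L^2(\cQ_\kappa)$.
Lower semicontinuity now gives \eqref{eq.BS}.

\begin{proposition}\label{prop.upper}
If $V\in L^2(\cQ_\kappa)$ and $y=(V\cdot S)(T)$, then
\begin{equation}\label{eq.submaj}
\int_0^\delta\mu_r(y)^2\,\dd r\leq16\int_0^\delta g_V(r)^2\,\dd r\qquad(0<\delta<1).
\end{equation}
Consequently, for $X=V\cdot S$ and $2\leq p\leq\infty$,
\begin{equation}\label{eq.upper}
\sup_{t\leq T}\norm{X(t)}_p\leq\norm X_{I^p}\leq4\norm{g_V}_p,\qquad K_X(\delta)^2\leq16\int_0^\delta g_V(r)^2\,\dd r.
\end{equation}
\end{proposition}

\begin{proof}
Let $e(t)$ be the spectral projection of $|V(t)|$ for the interval $(\mu_\delta(V(t)),\infty)$.
Then $e\in\cQ_\kappa$, $(\tau\otimes\tau)(e(t))\leq\delta$, and $\norm{V(t)(1-e(t))}_\infty\leq\mu_\delta(V(t))$.
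Split $y=y_1+y_2$ according to $V=Ve+V(1-e)$.
The It\^o isometry and \eqref{eq.BS} give
\[
\norm{y_1}_2^2\leq\int_0^\delta g_V(r)^2\,\dd r,\qquad\norm{y_2}_\infty\leq2\sqrt2\,g_V(\delta).
\]
We have $\mu_r(y)\leq\mu_r(y_1)+\norm{y_2}_\infty$, the function $g_V$ is decreasing, and $1+2\sqrt2\leq4$.
This proves \eqref{eq.submaj}.

The Hardy--Littlewood--P\'olya inequality now yields $\norm y_p\leq4\norm{g_V}_p$.
Also, $\norm{fy}_2^2\leq\int_0^\delta\mu_r(y)^2\,\dd r$ for a projection $f$ of trace at most $\delta$.
To obtain \eqref{eq.upper}, apply these bounds to $U\cdot X=(UV)\cdot S$, noting that $g_{UV}\leq g_V$ for $U\in\cE_1$.
\end{proof}

The quantities $\norm X_{I^p}$ and $K_X(\delta)$ can only increase on passing to an extension.
Thus, \eqref{eq.upper} holds for every free Brownian integral.

\subsection{The lower bound}

For the rest of this section, the filtration is factorial unless stated otherwise.
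The idea of the lower bound is to move the largest spectral values of $h(t)$, for all $t$, into a single corner that is fixed near time zero.

\begin{proposition}\label{prop.lower}
Suppose $X\in\cH$ and $X^\rs=0$.
If $h$ is the density of $X^\rf$ and $V=h^{1/2}$, then $\norm{g_V}_p\leq\norm X_{I^p}$ for $2\leq p\leq\infty$.
\end{proposition}

\begin{proof}
We may assume that $Y:=X^\rf=X^\rc$ is nonzero.
Let $\kappa$ be its clock.
Fix $\varepsilon$, $n$, and $f_1,\dots,f_n$ as in \eqref{eq.f}, and put $\lambda_k(t):=\mu_{k/n}(h(t))$.

There are projections $0=e_0\leq e_1\leq\dots\leq e_n=1$ in $\cQ_\kappa$ such that, almost everywhere,
\[
(\tau\otimes\tau)(e_k(t))=\frac kn,\qquad1_{(\lambda_k(t),\infty)}(h(t))\leq e_k(t)\leq1_{[\lambda_k(t),\infty)}(h(t))\qquad(1\leq k\leq n).
\]
Indeed, suppose $e_{k-1}$ has been chosen.
At almost every $t$, one of $e_{k-1}(t)$ and $1_{(\lambda_k(t),\infty)}(h(t))$ dominates the other.
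Their supremum therefore has trace at most $k/n$, and it lies below $1_{[\lambda_k(t),\infty)}(h(t))$, whose trace is at least $k/n$.
Since $\cQ_\kappa$ is of type $\mathrm{II}_1$, there is an intermediate projection with center-valued trace $k/n$.
By construction,
\[
(\tau\otimes\tau)\big(h(t)(e_k(t)-e_{k-1}(t))\big)=\int_{(k-1)/n}^{k/n}\mu_r(h(t))\,\dd r.
\]

The projections $1_{(\varepsilon,T]}(e_k-e_{k-1})$ and $\hat f_k$ have the same center-valued trace, so they are equivalent in $\cQ_\kappa$.
Summing partial isometries that implement these equivalences gives a partial isometry $W\in\cQ_\kappa$ with $W^*\hat f_kW=1_{(\varepsilon,T]}(e_k-e_{k-1})$ for every $k$.
By \eqref{eq.density},
\begin{equation}\label{eq.aligned}
\big\|\pi(\hat f_k)\pi_Y(W)Y\big\|^2=\int_{(k-1)/n}^{k/n}G_\varepsilon(r)\,\dd r,\quad\text{where}\quad G_\varepsilon(r):=\int_{(\varepsilon,T]}\mu_r(h(t))\,\kappa(\dd t).
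\end{equation}

Now, let $U\in\cE_1$ and $y:=(U\cdot X)(T)$.
Taking the conditional expectation of $yy^*$ onto the span of $f_1,\dots,f_n$ and then using \eqref{eq.corner}, we get
\[
\norm X_{I^p}^2\geq\norm{yy^*}_{\frac p2}\geq\Big\|\sum_kn\norm{f_ky}_2^2\,f_k\Big\|_{\frac p2}\geq\Big\|\sum_kn\big\|\pi(\hat f_k)\pi(U)Y\big\|^2f_k\Big\|_{\frac p2}.
\]
The operator $\pi_Y(W)$ is the restriction of a contraction in $\cP$.
By Lemma \ref{lem.density}, we may let $\pi(U)Y$ tend to $\pi_Y(W)Y$.
In view of \eqref{eq.aligned}, the step function obtained by averaging $G_\varepsilon$ over the intervals $((k-1)/n,k/n]$ has $L^{p/2}$ norm at most $\norm X_{I^p}^2$.
These step functions converge almost everywhere to the decreasing function $G_\varepsilon$ as $n\to\infty$, and $G_\varepsilon\nearrow g_V^2$ as $\varepsilon\searrow0$.
Fatou's lemma finishes the proof.
\end{proof}

\subsection{Integration of trace biprocesses}

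\begin{proposition}\label{prop.extend}
Let $X\in z\cH^\rc$ be self-adjoint with density $h$, and put $V=h^{1/2}$.
If $2\leq p\leq\infty$ and $g_V\in L^p(0,1)$, then $X$ is a continuous $L^p$-integrator.
\end{proposition}

\begin{proof}
For bounded, strongly measurable $H\colon[0,T]\to\cT_T$, define the seminorm
\[
\nu(H):=\norm{r\mapsto\left(\int\norm{H(t)}^2\mu_r(V(t))^2\,\kappa(\dd t)\right)^{\frac12}}_{L^p(0,1)}.
\]
When $p=\infty$, this is $(\int\norm{H(t)}^2\norm{V(t)}_\infty^2\,\kappa(\dd t))^{1/2}$.
For every $p$, dominated convergence shows that $\nu(H_n)\to0$ whenever $(H_n)$ is uniformly bounded and tends to zero $\kappa$-almost everywhere.

We claim that
\begin{equation}\label{eq.tracebound}
\sup_{t\leq T}\norm{\int_0^tH[\dd X]}_p\leq4\,\nu(H)
\end{equation}
for elementary $H$.
By approximation and lower semicontinuity, we may assume that $H_i=u_i\#+R_i$, where $u_i\in\cA_{t_{i-1}}\otimes\cA_{t_{i-1}}^{\op}$ and $R_i$ is a sum of maps $x\mapsto\tau(cx)d$ with $c,d\in\cA_{t_{i-1}}$.
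The map $R_i$ vanishes on $L^2(\cA_{t_i})\ominus L^2(\cA_{t_{i-1}})$.
Hence, $\int_0^\cdot H[\dd X]=U\cdot X$ for $U$ as in \eqref{eq.U}, and $\|\pi(1_{(t_{i-1},t_i]}u_i)\|\leq\norm{H_i}$.
Since $\pi_X$ is isometric,
\[
\norm{U(t)}_{\cA\bar\otimes\cA^{\op}}\leq\norm{H(t)}\quad\text{for $\kappa$-almost every }t.
\]
By Theorem \ref{thm.rep}, $U\cdot X=(UV)\cdot S$, so Proposition \ref{prop.upper} gives \eqref{eq.tracebound}.

Applying \eqref{eq.tracebound} to $1_{(s,t]}H$ shows that elementary integrals are $L^p$-continuous, because $\kappa$ is atomless.
The integral thus extends to the $\nu$-closure of the elementary trace biprocesses, with values in the Banach space of $L^p$-continuous processes, and \eqref{eq.tracebound} persists.
Bounded convergence implies $\nu$-convergence.
Therefore, this closure contains $\cI$, and the extension has the continuity property of Definition \ref{def.integrator}.
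\end{proof}

\subsection{Proofs of Theorems \ref{thm.main} and \ref{thm.decomp}}

First, observe that every $L^p$-integrator $X$ satisfies $\norm X_{I^p}<\infty$.
Otherwise, there would be $U_n\in\cE_1$ with $\norm{(U_n\cdot X)(T)}_p>n$.
The trace biprocesses $n^{-1}U_n\#$ have norm at most $1/n$ at every time, so they converge boundedly to zero, while their integrals do not.

\begin{proof}[Proof of Theorem \ref{thm.decomp}]
The decomposition is that of Definition \ref{def.P}, and (i) follows from Theorem \ref{thm.rep}.

The inequality in (ii) is Proposition \ref{prop.infinite}.
If $X$ has no jumps, then $X=X^\rf+X^\rs$.
Since $\pi(\cE_1)$ consists of contractions,
\[
K_X(\delta)\leq K_{X^\rf}(\delta)+\norm{X^\rs(T)}_2.
\]
The first term tends to zero by \eqref{eq.upper}, which gives equality.
In particular, if $X$ has no jumps and $K_X(\delta)\to0$, then $X=X^\rf$ is a free Brownian integral.
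Conversely, a free Brownian integral has no jumps by Lemma \ref{lem.Hc}, applied in the extension, and it satisfies $K_X(\delta)\to0$ by \eqref{eq.upper}.

For (iii), let $X$ be a self-adjoint $L^p$-integrator with $p>2$.
It is right-continuous, being the integral of the identity, and $\norm X_{I^p}<\infty$.
By Lemma \ref{lem.mart}, it is a martingale.
By \eqref{eq.holder} and (ii), $X^\rs=0$.
Propositions \ref{prop.lower} and \ref{prop.extend} now show that $X^\rf$ is a continuous $L^p$-integrator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
We observed above that (i) implies (ii).
Assume (ii).
By Lemmas \ref{lem.Hc} and \ref{lem.mart}, $X\in\cH^\rc$.
By \eqref{eq.holder} and Proposition \ref{prop.infinite}, $X=X^\rf$.
Theorem \ref{thm.rep} gives $X=V\cdot S$ with $V=h^{1/2}$, and Proposition \ref{prop.lower} gives $\norm{g_V}_p\leq\norm X_{I^p}$.
Thus, (iii) holds.
By Proposition \ref{prop.extend}, $X$ is a continuous $L^p$-integrator, so (i) holds as well.
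Finally, \eqref{eq.upper} shows that (iii) implies (ii) and supplies the upper bound in \eqref{eq.twosided}.
The last assertion follows because continuous $L^\infty$-integrators and free Brownian integrals both have no jumps.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.general}]
Each $\cA_t*L(\mathbb F_2)$ is a $\mathrm{II}_1$ factor, so Theorem \ref{thm.main} applies to the enlarged filtration.
An extension of the enlarged filtration is an extension of the original one, which proves one direction.
Conversely, suppose $X=V\cdot S$ in an extension $(\tilde\cA_t)$ of the original filtration.
By associativity of free products, $S$ remains a free Brownian motion in $(\tilde\cA_t*L(\mathbb F_2))$, which extends the enlarged filtration.
Theorem \ref{thm.main} then gives the other direction.
\end{proof}

\begin{remark}
For $p=\infty$, inequality \eqref{eq.tracebound} is \eqref{eq.JKN} with Lebesgue measure replaced by the finite atomless measure $\norm{V(t)}_\infty^2\,\kappa(\dd t)$.
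An estimate of this form is the sufficient condition for being an integrator that underlies the SDE theory of \cite[\S2.1 and \S3]{JKN2}.
We have shown that, for continuous self-adjoint $L^\infty$-integrators in a factorial filtration, it is also necessary.
\end{remark}

\section{The example of $q$-Brownian motion}\label{sec.q}

Suppose $-1\leq q<1$ and $q\neq0$.
For real $\xi\in L^2[0,T]$, let $\gamma(\xi)$ be the $q$-Gaussian operator on the $q$-Fock space over $L^2[0,T]$; please see \cite{BKS1997}.
The $q$-Brownian motion is $X(t):=\gamma(1_{[0,t]})$, a norm-continuous martingale.
Its natural filtration is $\cA_t=\mathrm W^*(\gamma(\xi):\xi\in L^2([0,t];\mathbb R))$, with $\cA=\cA_T$, and $L^2(\cA)$ is the $q$-Fock space.
Let $\Gamma$ be the operator that multiplies the $k$-particle subspace by $q^k$.
We need two known facts.

First, $\cA_t$ is a $\mathrm{II}_1$ factor for $t>0$.
This is \cite[Thm.\ 2.10]{BKS1997} for $|q|<1$.
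For $q=-1$, the algebra is the hyperfinite factor generated by an infinite Clifford algebra.

Second, if $(\xi_i)$ is a real orthonormal sequence and $x_i:=\gamma(\xi_i)$, then
\begin{equation}\label{eq.average}
\frac1m\sum_{i=1}^mx_i\,y\,x_i\xrightarrow{m\to\infty}\Gamma y\quad\text{weakly in }L^2(\cA)\qquad(y\in L^2(\cA)).
\end{equation}
For $|q|<1$, this is the averaging argument in the proof of \cite[Thm.\ 2.10]{BKS1997}; see also \cite[Lem.\ 4.2]{BCKW2023}.
It can be read off from the $q$-Wick formula for all $-1\leq q<1$.
Indeed, take Wick words $y$ and $y'$, with $y$ of length $k$.
Since $\xi_i\to0$ weakly, the only pairings that survive in the limit of $\tau((y')^*x_iyx_i)$ are those joining the two copies of $x_i$.
That chord crosses each of the $k$ chords leaving $y$, so the limit is $q^k\tau((y')^*y)$.
The general case follows by uniform boundedness.

\begin{proof}[Proof of Theorem \ref{thm.q}]
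(i) We show that $z=0$.
Let $M\in z\cH^\rc$ have clock $\kappa$ and density $h$, and let $\varepsilon\in(0,T)$.
Choose the $\xi_i$ in $L^2[0,\varepsilon]$, and put
\[
U_m:=1_{(\varepsilon,T]}\,\frac1m\sum_{i=1}^mx_i\otimes x_i\in\cE.
\]
The sequence $(U_m)$ is bounded in $\cQ_\kappa$.
Since the $x_i$ are orthonormal, $\Tr(U_m^*U_m)\leq\kappa((0,T])/m$.
Hence, $U_m\to0$ $\sigma$-strongly, and
\[
\norm{U_m\cdot M}^2=\Tr(h\,U_m^*U_m)\to0.
\]
On the other hand, $(U_m\cdot M)(T)$ converges weakly to $\Gamma(M(T)-M(\varepsilon))$ by \eqref{eq.average}.
As $q\neq0$, the operator $\Gamma$ is injective, so $M(T)=M(\varepsilon)$.
Letting $\varepsilon\searrow0$ gives $M=0$.

Now, suppose $Y$ has no jumps and $\norm Y_{I^p}<\infty$ for some $p>2$.
By Lemma \ref{lem.mart}, inequality \eqref{eq.holder}, and Proposition \ref{prop.infinite}, $Y\in z\cH^\rc=\{0\}$.
The statements about \eqref{eq.JKN} follow by taking $Y=X$, since any such inequality would imply $\norm X_{I^p}<\infty$.

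(ii) Let $\mathcal C$ be the Banach space of norm-continuous $F\colon[0,T]\to\cT_T$ with $F(t)\in\cT_t$ for all $t$.
Orthogonality of martingale increments gives
\begin{equation}\label{eq.L2}
\norm{\int_0^tH[\dd X]}_2^2\leq\int_0^t\norm{H(s)}^2\,\dd s
\end{equation}
for elementary $H$, and this estimate defines the $L^2$-valued integral on $\cI\supseteq\mathcal C$.
For $t>0$ and $p>2$, the function
\[
N_{t,p}(F):=\norm{\int_0^tF[\dd X]}_p\in[0,\infty]
\]
is therefore a lower semicontinuous extended seminorm on $\mathcal C$.

Suppose it is finite on a nonmeager set.
Then one of the closed sets $\{N_{t,p}\leq n\}$ has interior, so $N_{t,p}$ is bounded on the unit ball of $\mathcal C$.
Given $U\in\cE_1$, choose continuous functions $\varphi_k\colon[0,T]\to[0,1]$ that vanish at the partition points of $U$ and converge to one elsewhere.
The maps $\varphi_kU\#$ belong to that unit ball.
By \eqref{eq.L2} and lower semicontinuity, $\norm{(U\cdot X)(t)}_p$ is bounded independently of $U$.
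This contradicts (i) for the stopped process $X(\cdot\wedge t)$.

By Baire's theorem, there is an $F\in\mathcal C$ with $N_{t,p}(F)=\infty$ for all rational $t\in(0,T]$ and $p>2$.
The $L^p$ norm of a martingale increases with both $t$ and $p$, so the same holds for all $t>0$ and $p>2$.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{BCG2003} P. Biane, M. Capitaine, and A. Guionnet, \emph{Large deviation bounds for matrix Brownian motion}, Invent. Math. \textbf{152} (2003), 433--459.

\bibitem{BS1998} P. Biane and R. Speicher, \emph{Stochastic calculus with respect to free Brownian motion and analysis on Wigner space}, Probab. Theory Related Fields \textbf{112} (1998), 373--409.

\bibitem{B1981} K. Bichteler, \emph{Stochastic integration and $L^p$-theory of semimartingales}, Ann. Probab. \textbf{9} (1981), 49--89.

\bibitem{BCKW2023} M. Borst, M. Caspers, M. Klisse, and M. Wasilewski, \emph{On the isomorphism class of $q$-Gaussian $\mathrm C^*$-algebras for infinite variables}, Proc. Amer. Math. Soc. \textbf{151} (2023), 737--744; arXiv:2202.13640.

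\bibitem{BKS1997} M. Bo\.zejko, B. K\"ummerer, and R. Speicher, \emph{$q$-Gaussian processes: non-commutative and classical aspects}, Comm. Math. Phys. \textbf{185} (1997), 129--154.

\bibitem{Dab2010} Y. Dabrowski, \emph{A non-commutative path space approach to stationary free stochastic differential equations}, arXiv:1006.4351.

\bibitem{D1980} C. Dellacherie, \emph{Un survol de la th\'eorie de l'int\'egrale stochastique}, Stochastic Process. Appl. \textbf{10} (1980), 115--144.

\bibitem{DS2018} A. Deya and R. Schott, \emph{On stochastic calculus with respect to $q$-Brownian motion}, J. Funct. Anal. \textbf{274} (2018), 1047--1075.

\bibitem{DM2003} C. Donati-Martin, \emph{Stochastic integration with respect to $q$ Brownian motion}, Probab. Theory Related Fields \textbf{125} (2003), 77--95.

\bibitem{FK1986} T. Fack and H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. \textbf{123} (1986), 269--300.

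\bibitem{JKN1} D. A. Jekel, T. A. Kemp, and E. A. Nikitopoulos, \emph{A martingale approach to noncommutative stochastic calculus}, arXiv:2308.09856.

\bibitem{JKN2} D. A. Jekel, T. A. Kemp, and E. A. Nikitopoulos, \emph{Noncommutative $L^p$-integrators and stochastic differential equations in $L^p$}, arXiv:2609.23948.

\bibitem{KR1986} R. V. Kadison and J. R. Ringrose, \emph{Fundamentals of the theory of operator algebras}, vol. II, Academic Press, 1986.

\bibitem{KS1991} I. Karatzas and S. E. Shreve, \emph{Brownian motion and stochastic calculus}, 2nd ed., Springer, 1991.

\bibitem{KW1967} H. Kunita and S. Watanabe, \emph{On square integrable martingales}, Nagoya Math. J. \textbf{30} (1967), 209--245.

\bibitem{Nou2004} A. Nou, \emph{Non injectivity of the $q$-deformed von Neumann algebra}, Math. Ann. \textbf{330} (2004), 17--38.

\end{thebibliography}
\end{document}
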